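\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Lemma*}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\hat\ell}
\newcommand{\hS}{\hat{\mathfrak S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand\defn[1]{{\bf #1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\BPD}{BPD}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

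\begin{document}

\title[Diagonal degenerations and symmetric bumpless pipe dreams]
{Symmetric and skew-symmetric matrix Schubert varieties,\\
diagonal degenerations, and bumpless pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components, with their multiplicities, of every
diagonal Gr\"obner degeneration of every symmetric or skew-symmetric matrix
Schubert variety. In the skew-symmetric case they are counted by the reduced
symplectic bumpless pipe dreams of Hamaker and Weigandt. In the symmetric case
they are counted by the bumpless involution pipe dreams of Marberg, Morales,
and Yu, each with an explicit power of $2$. Both sides are shown to obey one
transition formula, with a separate variable for each matrix entry. On the
geometric side this rests on a bound for the pivots of a bilinear form over a
valued field.
\end{abstract}

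\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Overview}\label{sec:overview}

Fix $n\geq 1$ and a sign $\eps=\pm1$, and put $N=2n$. Let $V$ be the space of
complex $N\times N$ matrices $M=(m_{ab})$ with $M^T=\eps M$. Its coordinates
are indexed by the triangle $\Lambda=\{(a,b): a\geq b\}$ if $\eps=+1$, and
$\Lambda=\{(a,b): a>b\}$ if $\eps=-1$. Let $\cI$ be the set of involutions in
$S_N$, required to be fixed-point-free if $\eps=-1$. For $z\in\cI$ let
\begin{gather*}
 D(z):=\{(a,b)\in\Lambda : z(a)>b,\ z(b)>a\},\qquad \hl(z):=\#D(z),\\
 r_z(a,b):=\#\{c\leq a: z(c)\leq b\},\\
 X_z:=\{M\in V : \rank M_{[a][b]}\leq r_z(a,b)\text{ for all }a,b\},
\end{gather*}
where $M_{[a][b]}$ is the Northwest $a\times b$ submatrix. These $X_z$ are the
\defn{symmetric} and \defn{skew-symmetric matrix Schubert varieties}. Let
$\kappa(z)$ be the number of $2$-cycles of $z$ if $\eps=+1$, and $0$ if
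$\eps=-1$.

Our index set is $\cI_n:=\{z\in\cI : D(z)\subseteq[n]^2\}$. For such $z$ only
the Northwest $n\times n$ corner of $M$ is constrained, so we regard the prime
ideal $J_z$ of $X_z$ as an ideal of
$\CC[\mathbf m]:=\CC[m_f: f\in\Lambda\cap[n]^2]$. An involution in $S_n$
(fixed-point-free if $\eps=-1$) becomes an element of $\cI_n$ once we append
fixed points, or the cycles $(n{+}1\ n{+}2)(n{+}3\ n{+}4)\cdots$,
respectively. The remaining elements of $\cI_n$ account for the Borel orbits
of singular $n\times n$ matrices.

Call a term order on $\CC[\mathbf m]$ \defn{diagonal} if, ignoring signs,
\begin{equation}\label{eq:diag}
 m_{ac}m_{bd}>m_{ad}m_{bc}\qquad\text{for }a<b,\ c<d,
\end{equation}
whenever none of the four entries is identically zero. One example is the
lexicographic order in which cells later in reading order are larger. Fix any
diagonal order. We compare two families of polynomials in
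$\QQ[t_f: f\in\Lambda]$, called $\cB$(umpless) and $\cG$(r\"obner). For
$S\subseteq\Lambda$ write $t^S=\prod_{f\in S}t_f$, and let $d(S)$ be the
number of diagonal cells in $S$.

\begin{enumerate}
\item {\em Bumpless polynomials $\cB_z$.} Let $\BPD(z)$ be the set of
 symmetric bumpless pipe dreams for $z$ that have only $\hl(z)$ blank tiles in
 $\Lambda$, and (if $\eps=-1$) no elbow on the diagonal; see \S\ref{sec:bpd}.
 Their lower halves were introduced by Marberg, Morales, and Yu \cite{MMY} for
 $\eps=+1$ and by Hamaker and Weigandt \cite{HW} for $\eps=-1$. With
 $\bl(P)\subseteq\Lambda$ the set of those blank tiles, put
 $$\cB_z:=\sum_{P\in\BPD(z)}2^{\kappa(z)-d(\bl(P))}\,t^{\bl(P)}.$$
\item {\em Gr\"obner polynomials $\cG_z$.} These record the cycle of the
 initial scheme. Put $\cG_z:=\sum_S \mu_S\, t^S$, summed over the minimal
 primes $\langle m_f: f\in S\rangle$ of $\init J_z$, where $\mu_S$ is the
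 length of $\CC[\mathbf m]/\init J_z$ at that prime.
\end{enumerate}

For matrices with no symmetry, Knutson and Miller \cite{KM05} showed that pipe
dreams index the components of antidiagonal degenerations. Hamaker, Pechenik,
and Weigandt \cite{HPW} conjectured that the bumpless pipe dreams of
\cite{LLS} do the same, with multiplicity, for diagonal degenerations. Klein
and Weigandt \cite{KW} proved this for certain diagonal orders, using the
geometric vertex decomposition of \cite{KMY}. In the presence of symmetry less
has been known. Marberg and Pawlowski \cite{MP} treated an antidiagonal
degeneration for $\eps=-1$, and \cite{MMY} computes a diagonal Gr\"obner basis
for $\eps=+1$ when $z$ is vexillary. For general $z$, the formulas of
\cite{MMY,HW} imply that $\cB_z$ and $\cG_z$ agree after the substitution
$t_{ab}=x_a+x_b$, which forgets which components occur. We show that no
substitution is needed.

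\begin{Theorem}\label{thm:main}
For both signs $\eps$, every diagonal term order, and every $z\in\cI_n$, we
have $\cG_z=\cB_z$. That is, the minimal primes of $\init J_z$ are the ideals
$\langle m_f : f\in\bl(P)\rangle$ for $P\in\BPD(z)$, and
$$\mu_S=2^{\kappa(z)-d(S)}\cdot\#\{P\in\BPD(z):\bl(P)=S\}.$$
(The power of $2$ is $1$ in the skew-symmetric case.)
\end{Theorem}

For example, take $\eps=+1$ and the smallest nonvexillary involution,
$z=2143$. Then
$$J_z=\langle m_{11},\ m_{21}^2m_{33}-2m_{21}m_{31}m_{32}+m_{31}^2m_{22}\rangle,
\qquad \init J_z=\langle m_{11},\ m_{21}^2m_{33}\rangle .$$
Here are the two elements of $\BPD(z)$, with $\bl(P)$ shaded, and their terms
in $\cB_z$:
$$
\begin{array}{ccc}
\begin{tikzpicture}[scale=.5]
\fill[gray!30] (0,0) rectangle (1,-1);
\fill[gray!30] (2,-2) rectangle (3,-3);
\draw[gray] (0,-4) grid (4,0);
\draw[thick,rounded corners] (.5,-4)--(.5,-1.5)--(4,-1.5);
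\draw[thick,rounded corners] (1.5,-4)--(1.5,-.5)--(4,-.5);
\draw[thick,rounded corners] (2.5,-4)--(2.5,-3.5)--(4,-3.5);
\draw[thick,rounded corners] (3.5,-4)--(3.5,-2.5)--(4,-2.5);
\end{tikzpicture}
&\qquad\qquad&
\begin{tikzpicture}[scale=.5]
\fill[gray!30] (0,0) rectangle (1,-2);
\draw[gray] (0,-4) grid (4,0);
\draw[thick,rounded corners] (.5,-4)--(.5,-2.5)--(2.5,-2.5)--(2.5,-.5)--(4,-.5);
\draw[thick,rounded corners] (1.5,-4)--(1.5,-1.5)--(4,-1.5);
\draw[thick,rounded corners] (2.5,-4)--(2.5,-3.5)--(4,-3.5);
\draw[thick,rounded corners] (3.5,-4)--(3.5,-2.5)--(4,-2.5);
\end{tikzpicture}\\
t_{11}t_{33} && 2\,t_{11}t_{21}
\end{array}
$$

The theorem follows, by induction on the last cell of $D(z)$ in reading order,
from the next two statements.

\begin{Lemma*}[The base case]
For each $\cP\in\{\cB,\cG\}$, if $D(z)=\emptyset$ then $\cP_z=1$.
\end{Lemma*}

\begin{Lemma*}[The \defn{fine transition formula}]
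Let $w\in\cI_n$ have $D(w)\neq\emptyset$, with last cell $e$. Let $v\in\cI_n$
and $\Phi\subseteq\cI_n$ be as in Proposition \ref{prop:divisor}; all cells of
their diagrams precede $e$. Then for each $\cP\in\{\cB,\cG\}$,
$$\cP_w=t_e\,\cP_v+\sum_{u\in\Phi}2^{\kappa(w)-\kappa(u)}\,\cP_u .$$
\end{Lemma*}

At $t_{ab}=x_a+x_b$ this is a case of the transition formulas of Hamaker,
Marberg, and Pawlowski \cite{HMP18}. The technique of matching a combinatorial
family with a geometric one through a shared recurrence of Monk type, checked
geometrically by computing one principal divisor, is that of \cite{Knutson},
where the divisor is a hyperplane section. Our function is a pivot of Gaussian
elimination, which on $X_v$ has a zero along $X_w$ and poles along the $X_u$
(\S\ref{sec:orbits}). For $\cP=\cB$ we sort the tilings by their tile at $e$
(\S\ref{sec:bpd}). For $\cP=\cG$ we must show that the pivot acquires no new
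pole when $X_v$ degenerates. This is the main point of the paper, and occupies
\S\S\ref{sec:valued}--\ref{sec:groebner}. It uses no generators of $J_z$, no
normality of $X_z$, and no lexicographic hypothesis.

In \S\ref{sec:converse} we show that the theorem holds for no other term
orders, and in \S\ref{sec:ordinary} we explain how it includes the case of
matrices with no symmetry.

\section{The orbit closures $(X_z)$}\label{sec:orbits}

The upper triangular group $B_+$ acts on $V$ by $M\mapsto g^TMg$. Under its
diagonal torus $T$, the coordinate $m_{ab}$ has weight $x_a+x_b$. We quote two
results.

\begin{enumerate}
\item[(O1)] \cite{RS,BC,Ch} The $B_+$-orbits of invertible matrices in $V$ are
 the sets $X_z^\circ$, $z\in\cI$, on which $\rank M_{[a][b]}=r_z(a,b)$ for all
 $a,b$. The closure of $X_z^\circ$ is $X_z$, and its codimension is $\hl(z)$.
\item[(O2)] \cite{WY,HMP22,HMP18} The $T$-equivariant class of $X_z$ is
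 $2^{\kappa(z)}\hS_z$, where $\hS_z$ is the involution Schubert polynomial (the
 fixed-point-free one if $\eps=-1$). These polynomials, taken over all $N$, are
 linearly independent. If $z(i)=j$, then $2^{-\delta_{ij}}(x_i+x_j)\hS_z$ is a
 linear combination of them with coefficients in $\{0,\pm1\}$.
\end{enumerate}
By (O1), $X_u\subseteq X_v$ if and only if $u\geq v$ in Bruhat order, and
$\hl$ is strictly increasing for that order. Since the Rothe diagram of $z$ is
symmetric, $2\hl(z)=\ell(z)+\eps\cdot\#\{2\text{-cycles of }z\}$. The only
element with $\hl=0$ is $z_0$, meaning the identity if $\eps=+1$ and
$(1\,2)(3\,4)\cdots$ if $\eps=-1$.

Call a set $Q\subseteq[N]^2$ an \defn{upset} if it is closed under moving
South or East. If $Q$ is a symmetric upset, then the space $V_Q$ of elements
of $V$ supported on $Q$ is $B_+$-stable. The first part of the next lemma is a
form of Fulton's essential set argument \cite{Fulton92}.

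\begin{Lemma}\label{lem:cylinder}
The set $X_z$ is cut out by the rank conditions at the cells of $D(z)$. If $Q$
is a symmetric upset, then $X_z+V_Q=X_z$ if and only if $D(z)\cap Q=\emptyset$.
\end{Lemma}

\begin{proof}
We deduce the condition at $(a,b)$ by induction on $a+b$, and may assume
$a\geq b$. If $z(a)\leq b$ then $r_z(a,b)=r_z(a-1,b)+1$, so the condition
follows from the one at $(a-1,b)$. The case $z(b)\leq a$ is similar. Outside
$D(z)$ this leaves only $\eps=-1$ and $a=b<z(a)$. There $r_z(a,a)=r_z(a,a-1)$
is even, while $\rank M_{[a][a]}$ is even and at most $r_z(a,a-1)+1$.

If $D(z)$ misses $Q$, the conditions at $D(z)$ involve no entry in $Q$. If
$(a,b)\in D(z)\cap Q$, take a monomial matrix in $X_z^\circ$ and make its
$(a,b)$ coordinate nonzero. This violates the condition at $(a,b)$.
\end{proof}

Every $n\times n$ matrix $M'=\eps M'^T$ is the corner of the invertible matrix
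$\left(\begin{smallmatrix}M'&1\\ \eps&0\end{smallmatrix}\right)\in V$. So the
$X_z$ with $z\in\cI_n$ are exactly the irreducible $B_+$-stable closed subsets
of $V$ that constrain only that corner.

An invertible matrix $M$ over any field lies in $U_-\Pi U_+$ for a unique
monomial matrix $\Pi$, where $U_\mp$ are the lower and upper unitriangular
groups. If $M\in X_z^\circ$, the nonzero entries of $\Pi$ are the
\defn{pivots} $p_a(M):=\Pi_{a,z(a)}$. They satisfy $p_{z(a)}=\eps p_a$. For
$R=\{c\leq a: z(c)\leq b\}$ and $C=z(R)$, triangularity gives
$\det M_{R,C}=\det\Pi_{R,C}$. Dividing two such minors, we find for $j=z(i)$
that
\begin{equation}\label{eq:schur}
 p_i=m_{ij}-M_{i,C}\,(M_{R,C})^{-1}M_{R,j},\qquad
 R=\{c<i: z(c)<j\},\ C=z(R).
\end{equation}
Thus $p_i$ is a unit on $X_z^\circ$, of weight $x_i+x_j$.

Next we follow the pivots through the action of a minimal parabolic subgroup.

\begin{Lemma}\label{lem:sweep}
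Let $M\in X_z^\circ$ have entries in a field $L\supseteq\CC$. Let $\sigma$ be
transcendental over $L$, and put $h=1+\sigma E_{k+1,k}$ and $M'=h^TMh$.
\begin{enumerate}
\item[(a)] If $z(k)<z(k+1)$, or if $\eps=-1$ and $z(k)=k+1$, then $M'\in X_z$.
\item[(b)] If $z(k)>z(k+1)$ and $z(k)\neq k+1$, then $M'\in X^\circ_{z'}$ for
 $z'=s_kzs_k$. For each $a$, the ratio $p_{s_k(a)}(M')/p_a(M)$ is a power of
 $\sigma$ up to sign.
\item[(c)] If $\eps=+1$ and $z(k)=k+1$, then $M'\in X^\circ_{z'}$ for
 $z'=zs_k$. We have $p_k(M')\,p_{k+1}(M')=-p_{k+1}(M)^2$, and the other pivots
 are unchanged.
\end{enumerate}
In (b) and (c), $\hl(z')=\hl(z)-1$.
\end{Lemma}

\begin{proof}
(a) The ranks at $(a,b)$ with $a,b\neq k$ are unchanged. For each $b$ (other
than $b=k$, if $z(k)=k+1$), the number $r_z(k,b)$ equals $r_z(k-1,b)+1$ or
$r_z(k+1,b)$. So the condition at $(k,b)$ follows from those at $(k\pm1,b)$,
and likewise in column $k$. If $z(k)=k+1$, the remaining condition at $(k,k)$
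follows from the one at $(k,k-1)$ by parity, as before.

(b) Let $U_k=\{1+cE_{k,k+1}\}$, and let $\nu$ be the identity matrix with the
block $\left(\begin{smallmatrix}0&-1/\sigma\\ \sigma&0\end{smallmatrix}\right)$
in positions $k,k+1$. Then $h\in U_k\nu U_k$, so $U_+h\subseteq U_k\nu U_+$. As
$z(k)>z(k+1)$ we have $\Pi U_k\subseteq U_-\Pi$, whence $Mh\in U_-\Pi\nu U_+$.
Since also $s_kz(k)>s_kz(k+1)$, the transposed argument gives
$M'\in U_-\,\nu^T\Pi\nu\,U_+$.

(c) We have $M'\in U_-\,h_1^T\Pi h_2\,U_+$, where $h_r=(1+c_rE_{k,k+1})h$ for
some $c_1,c_2\in L$. The middle matrix differs from $\Pi$ only in the
$2\times2$ block in positions $k,k+1$. Writing $p=p_{k+1}(M)$, that block has
determinant $-p^2$ and Northwest entry $p\sigma(2+(c_1+c_2)\sigma)\neq0$.
\end{proof}

The varieties $X_z$ need not be normal. We compute the divisor of a rational
function on the normalization and push it forward
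\cite[Example 1.2.3]{FultonIT}. One observation will be used twice. Let
$\gamma$ be a rational function on a variety $X'$, let $E$ be a prime divisor
of its normalization, and let $y$ be a coordinate on $\CC^r$. Then
\begin{equation}\label{eq:gauss}
 \ord_{E\times\CC^r}(y-\gamma)=\min(0,\ord_E\gamma).
\end{equation}

Now let $w\in\cI_n$ have $D(w)\neq\emptyset$, let $e=(i,j)$ be the rightmost
cell in the lowest row of $D(w)$, and put $\rho=r_w(i,j)$. Let
$$Q:=\{(a,b): \max(a,b)>i,\ \text{ or }\max(a,b)=i\text{ and }\min(a,b)\geq j\}.$$
This is a symmetric upset, and $Q\cap\Lambda$ consists of $e$ and the cells
after it. It meets the rectangle $[i]\times[j]$ only in $e$.

\begin{Proposition}\label{prop:divisor}
\begin{enumerate}
\item The closure of $X_w+V_Q$ is $X_v$ for some $v\in\cI_n$. We have $r_v=r_w$
 outside $Q$, $D(v)=D(w)\setminus\{e\}$, $v(i)=j$, and $r_v(i,j)=\rho+1$.
\item Let
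 $$\Phi:=\{u\in\cI : u>v,\ \hl(u)=\hl(w),\ D(u)\cap Q=\emptyset,\ u(i)\neq j\}.$$
 Each $u\in\Phi$ has $r_u(i,j)=\rho+1$, $u(i)<j$, and $u(j)<i$.
\item We have $\kappa(w)=\kappa(v)+\delta_{ij}$, and the divisor of $p_i$ on
 $X_v$ is
 $$X_w-\sum_{u\in\Phi}2^{\kappa(w)-\kappa(u)}X_u .$$
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The closure is irreducible and $B_+$-stable, and constrains only the
$n\times n$ corner, so it is some $X_v$. Comparing generic ranks gives
$r_v=r_w$ outside $Q$. A cell $(a,b)\in\Lambda$ is in $D(z)$ exactly when
$r_z(a,b)=r_z(a-1,b-1)$. So $D(v)$ and $D(w)$ agree outside $Q$, while $D(v)$
misses $Q$ by Lemma \ref{lem:cylinder}. Finally $r_v$ equals $\rho$ at
$(i-1,j-1)$, $(i-1,j)$, and $(i,j-1)$, and $e\notin D(v)$. Hence
$r_v(i,j)=\rho+1$ and $v(i)=j$.

(2) By Lemma \ref{lem:cylinder}, $X_w$ is the divisor in $X_v$ where
$\rank M_{[i][j]}\leq\rho$. So any other divisor $X_u\subset X_v$ has
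$r_u(i,j)=\rho+1$, and therefore $r_u(i-1,j)=r_u(i,j-1)=\rho$. This gives
$u(i)\leq j$ and $u(j)\leq i$, both strict if $u(i)\neq j$. Note for later that
if instead $u(i)=j$, then $r_u(i-1,j-1)=\rho$.

(3) Write $X_v=X'\times V_Q$. By \eqref{eq:schur}, $p_i=m_e-\gamma$ with
$\gamma$ a rational function on $X'$. The only prime divisor dominating $X'$
along which $p_i$ has nonzero order is the closure of the graph
$\{m_e=\gamma\}$, where the order is $1$. This closure is $X_w$, because $X_w$
dominates $X'$ and the Schur complement \eqref{eq:schur} vanishes on it.

Any other prime divisor along which $p_i$ has nonzero order has the form
$Y'\times V_Q$. It is a component of $X_v\setminus X_v^\circ$, so it is
$B_+$-stable. Hence it is some $X_u$ with $u>v$, $\hl(u)=\hl(w)$, and
$D(u)\cap Q=\emptyset$. Consider any such $u$.

If $u(i)=j$, some $\rho\times\rho$ submatrix of $M_{[i-1][j-1]}$ is invertible
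at the generic point of $Y'$. We may compute $\gamma$ with that submatrix in
place of $M_{R,C}$, since both formulas give the value of $m_e$ at the generic
point of $X_w$. So $\gamma$ has no pole along $Y'$, and by \eqref{eq:gauss} the
order of $p_i$ is $0$.

If $u\in\Phi$ and $M\in X_u^\circ$, then by (2) the last row of $M_{[i][j-1]}$
is independent of the others, and $\rank M_{[i-1][j]}=\rho$. So every matrix in
$M+V_Q$ has rank $\rho+1$ at $(i,j)$. Thus $X_w$, the closure of the graph, has
no point over the generic point of $Y'$. It follows that $\gamma$ has a pole
along every divisor of the normalization lying over $Y'$. By \eqref{eq:gauss}
the order of $p_i$ along $X_u$ is negative, say $-n_u$.

Taking $T$-equivariant classes, we get
$$(x_i+x_j)\,2^{\kappa(v)}\hS_v
 =2^{\kappa(w)}\hS_w-\sum_{u\in\Phi}n_u2^{\kappa(u)}\hS_u .$$
Now (O2) forces $2^{\kappa(v)+\delta_{ij}}=2^{\kappa(w)}=n_u2^{\kappa(u)}$.
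\end{proof}

\section{The bumpless polynomials $(\cB_z)$}\label{sec:bpd}

Transition bijections for bumpless pipe dreams go back to Lascoux
\cite{Lascoux} and Weigandt \cite{Weigandt}, and the formulas of \cite{MMY,HW}
are proved with bijections of this kind. We need to track each blank tile, so
we give an argument here, which treats both signs at once.

A \defn{tiling} fills the $N\times N$ grid with seven kinds of tile: blank,
horizontal, vertical, cross, \defn{SE elbow} (joining the South and East
edges), \defn{NW elbow}, and \defn{bump} (both elbows). The tiles must form $N$
pipes, one entering each column from the South and one leaving each row to the
East. A tiling with no bumps is a \defn{bumpless pipe dream}. The \defn{dots}
of a permutation $z$ are the cells $(a,z(a))$. Its \defn{Rothe tiling} $R_z$
has SE elbows at the dots and no other elbows. For $z\in\cI$ we have
$\bl(R_z)=D(z)$.

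To read a permutation $\perm(P)$ from a tiling $P$, visit the crosses $(a,b)$
in order of increasing $b-a$, and treat a cross as a bump if its two pipes have
already crossed. Then $\perm(P)(a)$ is the starting column of the pipe that
leaves in row $a$. Regarded as a wiring diagram, $P$ spells a word in the
$s_k$, and $\perm(P)$ is its Demazure product \cite{Weigandt}. So by
\cite[Lemma 3.4]{KM04}:
\begin{quote}
(S) \ $y\leq\perm(P)$ if and only if some crosses of $P$ can be changed to
bumps so that the pipes, followed literally, realize $y$.
\end{quote}

Call $P$ \defn{admissible} if it equals its transpose and, when $\eps=-1$, has
only blanks and crosses on the diagonal. Define $\BPD(z)$ to be the set of
admissible bumpless $P$ with $\perm(P)=z$ and $\#\bl(P)=\hl(z)$.

\begin{Lemma}\label{lem:count}
Let $P$ be admissible, with $c$ crosses in $\Lambda$. Then $\perm(P)\in\cI$ and
$\hl(\perm(P))\leq c$. If $P$ is bumpless, then $c=\#\bl(P)$.
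\end{Lemma}

\begin{proof}
Let $y$ be the product of the commuting simple transpositions coming from the
diagonal crosses. If $\eps=+1$, then $\hl(y)$ is the number of those crosses.
If $\eps=-1$, every pipe passes through one of them, so $y=z_0$. By symmetry,
$\perm(P)$ arises from $y$ by applying the Demazure operation
$z\mapsto s_k*z*s_k$ once for each cross below the diagonal. This operation
gives $z$ if $z(k)>z(k+1)$, gives $zs_k$ if $z$ fixes $k$ and $k+1$, and gives
$s_kzs_k$ otherwise. So it preserves $\cI$ and raises $\hl$ by at most $1$.

For $r\geq0$, the $N-r$ cells with $a-b=r$ are met by exactly $N-r$ pipes, once
each. In the absence of bumps, these cells therefore include equally many
blanks and crosses.
\end{proof}

When $\eps=-1$, an element of $\BPD(z)$ thus has $2\hl(z)+N/2=\ell(z)$ crosses,
so it is \defn{reduced}: no two pipes cross twice. Conversely, a symmetric
reduced bumpless pipe dream for $z$ has no diagonal elbow, since the pipe
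through it would give a fixed point. So for $\eps=-1$, $\BPD(z)$ is simply the
set of symmetric reduced bumpless pipe dreams for $z$.

\begin{Lemma}\label{lem:rothe}
Let $P$ be a tiling with no NW elbow or bump in an upset $Q'$, and let
$z=\perm(P)$. Then $P$ agrees with $R_z$ on $Q'$. The dots of $z$ outside $Q'$
are found by running the reading procedure on the tiles outside $Q'$ alone.
\end{Lemma}

\begin{proof}
Suppose some cross in $Q'$ is treated as a bump, and let $(a,b)$ be the first.
The pipe arriving from the South has come straight up column $b$. Every pipe it
has crossed is now East of column $b$, so is not the pipe arriving from the
West. This is a contradiction.

Hence a pipe moving East in $Q'$ never turns, and there are two kinds of pipe.
One kind stays in $Q'$ and turns once, at a dot of $z$ in $Q'$. The other goes
straight North into the complement of $Q'$, and on leaving the complement goes
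straight East; its dot is outside $Q'$. So the SE elbows in $Q'$ are exactly
the dots of $z$ there. They determine all tiles in $Q'$, as they do for $R_z$.
Finally, two pipes of the second kind have not crossed before they enter the
complement.
\end{proof}

\begin{Lemma}\label{lem:agree}
Let $P$ be admissible and bumpless, with $\perm(P)=z$. If a symmetric upset
$Q'$ misses $D(z)$, then $P$ agrees with $R_z$ on $Q'$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:rothe} it is enough to exclude NW elbows from $Q'$. If there
are any, let $f$ be a maximally Southeast one. By admissibility we may take
$f\in\Lambda$. Apply Lemma \ref{lem:rothe} to the cells other than $f$ that lie
weakly Southeast of $f$. The South and East edges of $f$ are empty in $P$,
hence also in $R_z$. So $f\in D(z)$, a contradiction.
\end{proof}

In particular, if $z$ comes from $S_n$ then its tilings are forced outside
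$[n]^2$. They may be drawn in the $n\times n$ grid, as in \cite{MMY,HW} and in
our example.

\begin{proof}[Proof of the base case for $\cP=\cB$]
Take $Q'=[N]^2$ in Lemma \ref{lem:agree}. Then $\BPD(z_0)=\{R_{z_0}\}$, and
$\kappa(z_0)=0$.
\end{proof}

\begin{proof}[Proof of the fine transition formula for $\cP=\cB$]
Keep the notation of Proposition \ref{prop:divisor}. Let $e'=(j,i)$, and let
$Q^\circ$ be the symmetric upset $Q\setminus\{e,e'\}$.

{\em Step 1: passing from $w$ to $v$.} Let $\mathcal A$ be the set of
admissible bumpless tilings that agree with $R_w$ on $Q^\circ$. It contains
$\BPD(w)$ by Lemma \ref{lem:agree}. In $P\in\mathcal A$ the South and East
edges of $e$ are empty, so $e$ is blank or a NW elbow. Form $P^+$ by adding a
SE elbow to the tiles at $e$ and $e'$, and replacing the tiles on $Q^\circ$ by
those of $R_v$. The edges match, because $R_v$ and $R_w$ agree outside $Q$, and
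$R_v$ has SE elbows at $e$ and $e'$. So $P\mapsto P^+$ is a bijection from
$\mathcal A$ to the set $\mathcal A^+$ of admissible tilings that agree with
$R_v$ on $Q^\circ$, have a SE elbow or a bump at $e$, and have no bump outside
$\{e,e'\}$.

Apply Lemma \ref{lem:rothe} with $Q^\circ$. Inside $Q^\circ$, the dots of
$\perm(P)$ and $\perm(P^+)$ are those of $w$ and $v$. Outside $Q^\circ$ the
added elbows are isolated arcs, so the dots of $\perm(P^+)$ are those of
$\perm(P)$ together with $e,e'$. The same relation holds between $v$ and $w$.
Therefore
$$\perm(P)=w\iff\perm(P^+)=v .$$

{\em Step 2: $e$ is blank.} Here $P^+$ is bumpless, and
$\bl(P^+)=\bl(P)\setminus\{e\}$. By Lemma \ref{lem:agree}, every element of
$\BPD(v)$ lies in $\mathcal A^+$ and has a SE elbow at $e$. So the
$P\in\BPD(w)$ with $e$ blank correspond bijectively to $\BPD(v)$. Since
$\kappa(w)=\kappa(v)+\delta_{ij}$, they contribute $t_e\cB_v$ to $\cB_w$.

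{\em Step 3: $e$ is a NW elbow.} Let $P\in\BPD(w)$. Now $P^+$ has bumps at
$e,e'$. Change them to crosses, giving an admissible bumpless $P^\times$ with
$\bl(P^\times)=\bl(P)$, and let $u=\perm(P^\times)$. By (S), $u\geq v$. By Lemma
\ref{lem:rothe}, $P^\times$ agrees with $R_u$ on $Q$, so $D(u)\cap Q=\emptyset$
and $u(i)\neq j$. In particular $u>v$, and Lemma \ref{lem:count} gives
$$\hl(w)=\hl(v)+1\leq\hl(u)\leq\#\bl(P^\times)=\hl(w).$$
Hence $u\in\Phi$ and $P^\times\in\BPD(u)$. The map $P\mapsto P^\times$ is
clearly injective.

For surjectivity, take $u\in\Phi$ and $P'\in\BPD(u)$. It agrees with $R_u$ on
$Q$, so by Proposition \ref{prop:divisor}(2) it has crosses at $e,e'$. Let
$P''$ be the result of changing these to bumps. We claim that $\perm(P'')=v$.

Since $v<u$, by (S) we can change some crosses of $P'$ to bumps so as to
realize $v$ literally. In the resulting tiling, count the pipes that meet the
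rectangle $[i]\times[j]$. Their number is the number of occupied edges on its
South side. That number is the same as in $R_u$, namely $r_u(i,j)=r_v(i,j)$.
Each of these pipes starts in a column $\leq j$ and ends in a row $\leq i$, and
only $r_v(i,j)$ pipes do so. So the pipe from column $j$ to row $i$ meets the
rectangle. It can do that only by turning at $e$. Thus $e$ was among the
crosses changed, and by the transposed argument so was $e'$. By (S),
$v\leq\perm(P'')$. But $\hl(\perm(P''))\leq\hl(u)-1=\hl(v)$ by Lemma
\ref{lem:count}, which proves the claim.

By Lemma \ref{lem:rothe}, $P''\in\mathcal A^+$. So $P''=P^+$ for some $P$ with
$\perm(P)=w$ and $\bl(P)=\bl(P')$, and then $P\in\BPD(w)$ and $P^\times=P'$.
The tilings of this step therefore contribute
$\sum_{u\in\Phi}2^{\kappa(w)-\kappa(u)}\cB_u$.
\end{proof}

\section{Pivots over a valued field}\label{sec:valued}

By a \defn{valued field} we mean an algebraically closed field
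$L\supseteq\CC$ with a nonarchimedean absolute value that is trivial on $\CC$.
Its valuation ring is $\cO$, and a tilde denotes reduction to the residue field
$\tilde L$. We use two standard facts. First, a field extension has
transcendence degree at least that of its residue extension. Second, we can
enlarge $L$ by a \defn{generic unit}: an element $\sigma$ with $|\sigma|=1$
whose residue is transcendental over the old residue field.

Let $K\subseteq L$ be valued fields, and $\Fl$ the variety of complete flags in
$N$-space. For $g\in GL_N(\cO)$ with columns $g_a$, let $\tilde F(g)$ be the
flag with $\tilde F_a=\langle\tilde g_1,\ldots,\tilde g_a\rangle$. Let $Z(g)$
be the smallest closed subvariety of $\Fl$ over $\tilde K$ that contains this
$\tilde L$-point. It is irreducible, and its dimension is the transcendence
degree of $\tilde F(g)$ over $\tilde K$.

\begin{Proposition}\label{prop:bound}
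Let $A=\eps A^T$ be invertible with entries in $K$, let $g\in GL_N(\cO)$, and
suppose $M:=g^TAg\in X_z^\circ$. Then
\begin{equation}\label{eq:dim}
 \dim Z(g)\leq\dim\Fl-\hl(z).
\end{equation}
Suppose that equality holds. If $i\geq z(i)$ and row $i$ of $M$ has entries in
$\cO$, then $p_i(M)\in\cO$.
\end{Proposition}

The proof sweeps $Z(g)$ by minimal parabolic subgroups until it fills $\Fl$.
Brion \cite{Brion} uses such sweeps in studying degenerations of orbit closures
to unions of Schubert varieties; here we track the sizes of the pivots along
the way.

\begin{proof}
The map $g\mapsto g^TAg$ is an orbit map onto the invertible elements of $V$.
So $\{gB_+: g^TAg\in X_z\}$ is a $K$-subvariety of $\Fl$ of codimension
$\hl(z)$. The ratios of Pl\"ucker coordinates of $gB_+$ thus generate an
extension of $K$ of transcendence degree at most $\dim\Fl-\hl(z)$. The flag
$\tilde F(g)$ is defined over its residue field, which proves \eqref{eq:dim}.
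From now on assume equality, and write $Z=Z(g)$ and $\tilde F=\tilde F(g)$.

{\em Step 1: a normal form.} Changing basis by an element of $GL_N$ over the
valuation ring of $K$, we may assume that $A$ is monomial, with nonzero entries
$\alpha_a=A_{a,z_0(a)}$ satisfying $|\alpha_1|\geq\cdots\geq|\alpha_N|$. (Split
off an entry of largest absolute value, and repeat. When $\eps=+1$ that entry
can be brought to the diagonal, because $2$ is a unit.) Let $q$ be the number
of $a$ with $|\alpha_a|>1$. Let $W\subseteq\tilde L^N$ be spanned by the last
$N-q$ coordinate vectors.

Call an index $a$ \defn{small} if $\tilde g_a\in W+\tilde F_{a-1}$, and
\defn{large} otherwise. If row $i$ of $M$ is integral, then so is $g_i^TA$.
Then $\tilde g_i\in W$, and $i$ is small. So it suffices to prove:
\begin{quote}
$(*)$ \ if $i$ is small and $i\geq z(i)$, then $p_i(M)\in\cO$.
\end{quote}
We use induction on $\hl(z)$, with $K$ and $A$ fixed while $L$ and $g$ vary.

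{\em Step 2: the case $z=z_0$.} Here $\tilde F$ is generic over $\tilde K$, so
the small indices are those greater than $q$. Let $a$ be such that $z_0$
preserves $[a]$. By the Cauchy--Binet formula,
$\det M_{[a][a]}/(\alpha_1\cdots\alpha_a)$ is a quadratic form in the Pl\"ucker
coordinates of $g_1\wedge\cdots\wedge g_a$, with coefficients in $K\cap\cO$.
Its reduction is nonzero at the standard flag, hence at $\tilde F$. So
$|p_1\cdots p_a|=|\alpha_1\cdots\alpha_a|$. It follows that $|p_i|=|\alpha_i|$
for every $i$, which gives $(*)$.

{\em Step 3: isometries.} Let $\pi_k$ be the $\mathbb P^1$-bundle that forgets
the $k$th subspace of a flag, and put $Z^k=\pi_k^{-1}\pi_k(Z)$. We claim that
{\em if $k$ is large and $k+1$ is small, then $Z^k=Z$.}

Since $k+1$ is small, there is $\tilde b\in W$ in
$\tilde F_{k+1}\setminus\tilde F_k$. Since $k$ is large, there is a covector
$\tilde\lambda^T$ that kills $W+\tilde F_{k-1}$ but not $\tilde g_k$. Lift
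these to $b,\lambda\in\cO^N$, supported on the last $N-q$ and the first $q$
coordinates respectively. Then $Ab$ is integral, and $A^{-1}\lambda$ is
integral and reduces to $0$. So
$$\eta:=b\lambda^T-\eps\,(A^{-1}\lambda)(Ab)^T$$
is integral, with $\tilde\eta=\tilde b\tilde\lambda^T$ and $\tilde\eta^2=0$.
Also $(A\eta)^T=-\eps A\eta$, that is, $\eta^TA+A\eta=0$. For a generic unit
$\sigma$, the Cayley transform $\Gamma=(1+\sigma\eta)(1-\sigma\eta)^{-1}$
therefore lies in $GL_N(\cO)$, satisfies $\Gamma^TA\Gamma=A$, and reduces to
$1+2\tilde\sigma\tilde\eta$.

This reduction fixes $\tilde F_a$ for $a\neq k$, and moves $\tilde F_k$ to a
generic subspace between $\tilde F_{k-1}$ and $\tilde F_{k+1}$. Hence
$Z(\Gamma g)=Z^k$. But $(\Gamma g)^TA(\Gamma g)=M$, so \eqref{eq:dim} gives
$\dim Z^k\leq\dim Z$. This proves the claim.

{\em Step 4: the induction.} Let $\hl(z)>0$, so that $Z\neq\Fl$. Any two flags
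are joined by a chain of fibers of the maps $\pi_k$, so $Z^k\neq Z$ for some
$k$. Take a generic unit $\sigma$, let $h$ and $M'$ be as in Lemma
\ref{lem:sweep}, and put $g'=gh$. Then $Z(g')=Z^k$ has dimension $\dim Z+1$. By
\eqref{eq:dim}, $M'=g'^TAg'$ is not in $X_z$. So we are in case (b) or (c) of
that lemma, and equality holds in \eqref{eq:dim} for $g'$ and $z'$.

An index $a$ is small exactly when $W+\tilde F_a=W+\tilde F_{a-1}$, and passing
to $g'$ changes only $\tilde F_k$. If $k$ and $k+1$ are both small or both
large, they remain so. If $k$ is small and $k+1$ is large, then
$\tilde g_k+\tilde\sigma\tilde g_{k+1}\notin W+\tilde F_{k-1}$, so the two
trade places. The fourth possibility is excluded by Step 3. Thus $a$ is small
for $g$ if and only if $s_k(a)$ is small for $g'$.

Let $i\geq z(i)$ be small for $g$. If $\{i,z(i)\}\neq\{k,k+1\}$, then
$s_k(i)\geq z'(s_k(i))$ and $|p_i(M)|=|p_{s_k(i)}(M')|$. This is at most $1$ by
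induction. Otherwise we are in case (c), with $i=k+1$. By Step 3, $k$ is small
as well. So $k$ and $k+1$ are small for $g'$ and fixed by $z'$. By induction,
$p_i(M)^2=-p_k(M')\,p_{k+1}(M')\in\cO$.
\end{proof}

\section{The Gr\"obner polynomials $(\cG_z)$}\label{sec:groebner}

For an integer weight $\omega$ on $\Lambda$, let $\cX_z\subseteq V\times\CC$ be
the closure of
$$\{(y,\tau): \tau\neq0,\ (\tau^{-\omega_f}y_f)_{f\in\Lambda}\in X_z\}.$$
This is an irreducible variety, and its fiber at $\tau=0$ is the scheme of
$\init_\omega J_z$. By Krull's theorem, all components of that fiber have
dimension $\dim X_z$.

Let $T\times\CC^\times$ act so that $y_{ab}$ has weight
$x_a+x_b+\hbar\,\omega_{ab}$ and $\tau$ has weight $\hbar$. This action
preserves $\cX_z$. We use the usual properties of equivariant classes, or
multidegrees \cite[Chapter 8]{MS}. They are additive on cycles. The class of a
coordinate subspace is the product of the weights of its equations. The divisor
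of a rational function of weight $\chi$ on an invariant subvariety $Y$ has
class $\chi[Y]$. Applying the last property to $\tau$, we find that if
$\init_\omega J_z=\init J_z$, then
\begin{equation}\label{eq:class}
 [\cX_z]=\cG_z\big|_{t_{ab}=x_a+x_b+\hbar\omega_{ab}} .
\end{equation}

\begin{proof}[Proof of the base case for $\cP=\cG$]
If $D(z)=\emptyset$, then $J_z=0$.
\end{proof}

We write $\omega_{ba}=\omega_{ab}$. When $\eps=-1$, diagonal cells are to be
omitted from all statements about $\omega$.

\begin{Lemma}\label{lem:nopole}
Keep the notation of Proposition \ref{prop:divisor}. Suppose that
\begin{equation}\label{eq:monotone}
 \omega_{ia}=0\ \text{ for all }a,\qquad
 \omega_{ab}\geq\omega_{cd}\ \text{ whenever }a\leq c,\ b\leq d.
\end{equation}
Then the rational function $\psi=p_i\big((\tau^{-\omega_f}y_f)_f\big)$ on
$\cX_v$ has divisor
$$\cX_w-\sum_{u\in\Phi}2^{\kappa(w)-\kappa(u)}\cX_u .$$
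\end{Lemma}

\begin{proof}
Over $\tau\neq0$ this is Proposition \ref{prop:divisor}(3). Let $E$ be a prime
divisor of the normalization of $\cX_v$ on which $\tau=0$. We must show that
$\ord_E\psi=0$. The variety $\cX_v$ is a product with $V_Q$, and $\psi$ is $y_e$
minus a function on the other factor. So $\ord_E\psi\leq0$ by \eqref{eq:gauss}.

For the reverse inequality, extend the valuation $\ord_E$ of $\CC(\cX_v)$ to a
valued field $L$. Then $|\tau|<1$ and the $y_f$ are integral. Their residues
generate a field of transcendence degree $\dim X_v=\dim V-\hl(v)$ over $\CC$.
The matrix $M=(\tau^{-\omega_f}y_f)$ is the generic point of $X_v$, so it lies
in $X_v^\circ$. Its $i$th row is integral by \eqref{eq:monotone}.

Enlarge $L$ by $\dim\Fl$ successive generic units. Use them as the entries
below the diagonal of a lower unitriangular matrix $g$, and define $A$ by
$M=g^TAg$. Put $y'_{ab}=\tau^{\omega_{ab}}A_{ab}$. Then
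$$y_{ab}=\sum_{c\geq a,\ d\geq b}\tau^{\omega_{ab}-\omega_{cd}}\,
 g_{ca}\,y'_{cd}\,g_{db},$$
and the same formula with $g^{-1}$ expresses $y'$ in terms of $y$. By
\eqref{eq:monotone}, no negative power of $\tau$ occurs in either formula. So
$y'$ is integral, and each $\tilde y_{ab}$ is a polynomial in the entries of
$\tilde y'$ and $\tilde g$.

Let $K$ be the algebraic closure of $\CC(\tau,A)$ in $L$. The residue field of
$\CC(\tau)$ is $\CC$, so
$$\trdeg(\tilde K/\CC)\leq\trdeg(K/\CC(\tau))\leq\dim V.$$
On the other hand, $\tilde K(\tilde g)$ contains both $\tilde y$ and
$\tilde g$. So it has transcendence degree at least $\dim V-\hl(v)+\dim\Fl$ over
$\CC$. Lower unitriangular matrices form a chart on $\Fl$, and therefore
$$\dim Z(g)=\trdeg\big(\tilde K(\tilde g)/\tilde K\big)\geq\dim\Fl-\hl(v).$$
Since $i\geq j=v(i)$, Proposition \ref{prop:bound} gives $\psi=p_i(M)\in\cO$.
\end{proof}

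It remains to see that a diagonal weight can be brought to the form
\eqref{eq:monotone}.

\begin{proof}[Proof of the fine transition formula for $\cP=\cG$]
Consider the real weights $\omega$ on $\Lambda\cap[n]^2$ that strictly respect
the inequalities \eqref{eq:diag}, and that select the leading terms of the
reduced Gr\"obner bases of the $J_z$ for $z\in\{w,v\}\cup\Phi$. These are
finitely many comparisons made by a term order, so such weights form a nonempty
open cone $\mathcal C$. On it, $\init_\omega J_z=\init J_z$ for these $z$.

Take $\omega\in\mathcal C$ with even integer entries. Let
$\theta_i=\omega_{ii}/2$ if $\eps=+1$, and let $\theta_i$ be a large integer if
$\eps=-1$. Put $\theta_a=\omega_{ia}-\theta_i$ for $a<i$. Define a weight on
all of $\Lambda$ by
$$\omega'_{ab}=\begin{cases}\omega_{ab}-\theta_a-\theta_b&\text{if }a,b\leq i,\\
 0&\text{otherwise.}\end{cases}$$
Our ideals $J_z$ are $T$-homogeneous, and by Lemma \ref{lem:cylinder} they are
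generated in the variables of $[i]^2$. So $\init_{\omega'}J_z=\init J_z$ too,
and $\cG_z$ involves only the $t_f$ with $f\in[i]^2$.

We check \eqref{eq:monotone} for $\omega'$. It vanishes outside $[i-1]^2$. For
$a,b<i$ we have
$$\omega'_{ab}=\omega_{ab}+2\theta_i-\omega_{ai}-\omega_{ib}>0,$$
by \eqref{eq:diag} if $\eps=+1$ and by the choice of $\theta_i$ if $\eps=-1$.
For $a<c<i$ and $b<i$, \eqref{eq:diag} gives
$$\omega'_{ab}-\omega'_{cb}=\omega_{ab}+\omega_{ci}-\omega_{ai}-\omega_{cb}>0 .$$
So $\omega'$ weakly decreases along columns, and by symmetry along rows. To
compare $(a,b)$ with $(c,d)$, reflect both into $\Lambda$, which preserves the
inequalities between them. Then pass through $(c,b)\in\Lambda$.

Now apply Lemma \ref{lem:nopole} to $\omega'$. The function $\psi$ has weight
$x_i+x_j$, so
$$[\cX_w]=(x_i+x_j)\,[\cX_v]+\sum_{u\in\Phi}2^{\kappa(w)-\kappa(u)}[\cX_u].$$
Use \eqref{eq:class}, and set $\hbar=1$ and $x_a=\theta_a$ for $a\leq i$. Since
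$\theta_i+\theta_j=\omega_e$, we obtain
$$\cG_w(\omega)=\omega_e\,\cG_v(\omega)
 +\sum_{u\in\Phi}2^{\kappa(w)-\kappa(u)}\cG_u(\omega).$$
The even integer points of $\mathcal C$ are Zariski dense, so this is an
identity of polynomials.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Setting $t_{ab}=x_a+x_b$
recovers \cite[Theorem A]{MMY} and the cohomological case of the formula of
\cite{HW}. The powers of $2$ in the former are thereby explained as
multiplicities of components.

\section{Diagonal vs. non-diagonal}\label{sec:converse}

The polynomials $\cG_z$ make sense for any term order, but the hypothesis of
Theorem \ref{thm:main} cannot be weakened.

\begin{Proposition}
If a term order on $\CC[\mathbf m]$ has $\cG_z=\cB_z$ for all $z\in\cI_n$, then
it is diagonal.
\end{Proposition}

\begin{proof}
By Theorem \ref{thm:main}, each $\init J_z$ has the same radical as it has for
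a diagonal order.

Let $\eps=+1$. The ideal of $2\times2$ minors of the $n\times n$ corner is one
of the $J_z$. Its diagonal initial ideal is generated by the products
$m_fm_{f'}$, where $f,f'\in\Lambda$ and $f$ is strictly Northwest of $f'$
\cite{Conca}. This radical ideal does not contain the antidiagonal term of any
minor with adjacent rows and adjacent columns. So \eqref{eq:diag} holds for
those minors, and multiplying these inequalities gives all the others.

Let $\eps=-1$. For $b+1<a<n$, impose the vanishing of the minor in rows $a,a+1$
and columns $b,b+1$, and of all other entries of $M_{[a+1][b+1]}$. This locus is
irreducible and $B_+$-stable, so it is some $X_z$, and the minor must lead with
its diagonal term. Multiplying, we get \eqref{eq:diag} for every minor lying on
one side of the diagonal. Similarly, impose the vanishing of the Pfaffian on
$k-1,k,k+1,k+2$ and of all other entries of $M_{[k+2][k+2]}$. This gives
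$m_{k-1,k}\,m_{k+1,k+2}>m_{k-1,k+1}\,m_{k,k+2}$. Together with the previous
inequalities, it yields $m_{ak}\,m_{k+1,d}>m_{a,k+1}\,m_{kd}$ for $a<k$ and
$d>k+1$. Multiplying over $b\leq k<c$ gives $m_{ab}m_{cd}>m_{ac}m_{bd}$ for
$a<b<c<d$. We already have $m_{ac}m_{bd}>m_{ad}m_{bc}$, and these two
inequalities imply every case of \eqref{eq:diag}.
\end{proof}

\section{Matrices with no symmetry}\label{sec:ordinary}

Finally we relate Theorem \ref{thm:main} to \cite{HPW,KW}. Let $\pi\in S_p$,
take $\eps=-1$ and $n=2p$, and let $z$ be the involution exchanging $p+a$ with
$\pi(a)$ for each $a\in[p]$. Divide the $n\times n$ corner into four
$p\times p$ blocks. By Lemma \ref{lem:cylinder}, $X_z$ is the locus where the
Northwest block vanishes and the Southwest block lies in the ordinary matrix
Schubert variety of $\pi$.

In an element of $\BPD(z)$, the pipes from the first $p$ columns stay below row
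$p$, so the Northwest block is blank. By Lemma \ref{lem:agree} the Southeast
block consists of crosses. So restriction to the Southwest block identifies
$\BPD(z)$ with the reduced bumpless pipe dreams for $\pi$.

Take a diagonal term order on the Southwest block. Represent it, for the ideal
in question and for the $2\times2$ minors, by a weight. The second differences
$\omega_{ab}+\omega_{a+1,b+1}-\omega_{a,b+1}-\omega_{a+1,b}$ of that weight are
positive. Extend them to any positive symmetric array $(\beta_{ab})_{a,b<n}$,
and define a new weight by $\omega_{ab}=\sum_{a'<a,\,b'<b}\beta_{a'b'}$. Every
term order refining it is diagonal. On the block it differs from the old weight
by row and column constants, which do not affect the initial ideal. So this
case of Theorem \ref{thm:main} is the statement of the main theorem of
\cite{KW}, over $\CC$ and for an arbitrary diagonal order.

Already in that case the initial ideals can have embedded primes, and can
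depend on the diagonal order chosen \cite[\S7]{KW}. This is why Theorem
\ref{thm:main} is a statement about cycles; it makes no claim about embedded
components.

\end{document}
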